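\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype,booktabs,array}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,
citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bc}{\mathbf c}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title[A barrier proof of vorticity confinement]
{A barrier proof of the $t^{1/4}$ bound on the support of nonnegative planar Euler vorticity}
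\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q31; Secondary 76B47, 35B40.}
\keywords{Two-dimensional Euler equations; barrier function; support growth.}

\begin{abstract}
We give a short proof of the theorem of Cao, Fan, and Wang that the
support radius of nonnegative planar Euler vorticity is $O(t^{1/4})$.
We obtain the same explicit constant, for the same class of $L^1$ weak
solutions. The equation is tested against one radial function of
quadratic growth, which is large outside a circle expanding at constant
speed. Gr\"onwall's lemma then shows that no vorticity leaves the
circle. No moment of order higher than two is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

In a planar ideal fluid, vorticity of one sign spreads slowly. Its
moment of inertia is conserved, so only a small part of it can be far
from its center. The confinement problem asks how far that small part
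can go. The best known answer, a distance of order $t^{1/4}$, was
recently obtained from a study of the moments of all orders. The aim of
this paper is to derive it from a single differential inequality.

\subsection{The problem and earlier results}

The vorticity $\omega$ of a two-dimensional incompressible Euler flow
obeys
\begin{equation}\label{eq:euler}
 \partial_t\omega+\mathbf u\cdot\nabla\omega=0,\qquad
 \mathbf u(t,\bx)=\frac1{2\pi}\int
 \frac{(\bx-\by)^\perp}{|\bx-\by|^2}\,\omega(t,\by)\dd\by,
\end{equation}
with $(x_1,x_2)^\perp=(-x_2,x_1)$. Integrals with no indicated domain
are over $\R^2$, and supports are essential supports. Our hypotheses on
the initial value $\omega_0=\omega(0)$ are
\begin{equation}\label{eq:data}
 0\leq\omega_0\in L^1(\R^2),\qquad \omega_0\not\equiv0,\qquad
 \operatorname{supp}\omega_0\text{ compact}.
\end{equation}
As in \cite{BBC2016,CFW2026}, we read \eqref{eq:euler} in symmetrized
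form. If $\nabla\varphi$ is Lipschitz and $w\in L^1(\R^2)$, put
\[
 \cH_\varphi(\bx,\by)
 =\frac{[\nabla\varphi(\bx)-\nabla\varphi(\by)]\cdot(\bx-\by)^\perp}
       {4\pi|\bx-\by|^2},\qquad
 \cB(\varphi,w)=\iint\cH_\varphi(\bx,\by)w(\bx)w(\by)\dd\bx\dd\by.
\]
The last integral converges because
$4\pi|\cH_\varphi|\leq\operatorname{Lip}(\nabla\varphi)$ for
$\bx\ne\by$. By a \emph{solution} we mean a weakly continuous map
$\omega:[0,\infty)\to L^1(\R^2)$ such that
\begin{equation}\label{eq:weak}
 \int\varphi\,\omega(t)\dd\bx-\int\varphi\,\omega_0\dd\bx
 =\int_0^t\cB(\varphi,\omega(\tau))\dd\tau,
 \qquad\varphi\in C_c^\infty(\R^2),\quad t\geq0.
\end{equation}
The circulation, center, and moment of inertia of the data are
\begin{equation}\label{eq:invariants}
 \Gamma=\int\omega_0\dd\bx,\qquad
 \bc=\frac1\Gamma\int\bx\,\omega_0\dd\bx,\qquad
 J=\int|\bx-\bc|^2\omega_0\dd\bx>0.
\end{equation}
The quantity to be estimated is the support radius
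\[
 R(t)=\sup\{|\bx-\bc|:\bx\in\operatorname{supp}\omega(t)\}\in[0,\infty],
 \qquad R_0=R(0).
\]

The bound $R(t)=O(t^{1/3})$ is due to Marchioro \cite{Marchioro1994}
for bounded nonnegative vorticity, and to Lopes Filho and Nussenzveig
Lopes \cite{Lopes1998} for data in $L^p$ with $p>2$. Iftimie, Sideris,
and Gamblin \cite{ISG1999} used the conservation of the center to reach
$O((t\log t)^{1/4})$, and the appendix of their paper introduced an
approach through high-order moments. According to
\cite[Remark~2]{Iftimie1999}, Serfati could replace the logarithm by any
of its iterates. Cao, Fan, and Wang \cite{CFW2026} developed the moment
approach further and eliminated the logarithm, for all nonnegative
$L^1$ solutions.

In the opposite direction, linear growth can occur when the vorticity
changes sign \cite{ISG1999}. Fan, Guo, and Luo \cite{FGL2026} have
constructed positive patches that start in the unit disk and attain an
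arbitrarily large prescribed diameter at a finite time.

\subsection{Main result}

We give a new proof of the following statement, which is
\cite[Theorem~1.1]{CFW2026}.

\begin{theorem}[Cao--Fan--Wang]\label{thm:main}
Every nonnegative solution of \eqref{eq:weak} with data as in
\eqref{eq:data} satisfies
\begin{equation}\label{eq:main}
 R(t)^2\leq R_0^2+\frac{16}{\sqrt{27\pi}}\sqrt{Jt},\qquad t\geq0.
\end{equation}
In particular, $R(t)$ and the diameter of
$\operatorname{supp}\omega(t)$ are $O(t^{1/4})$ as $t\to\infty$.
\end{theorem}

Reversing time, we also recover \cite[Corollary~1.3]{CFW2026}.

\begin{corollary}\label{cor:holder}
For such a solution and all $t_1,t_2\geq0$,
\[
 |R(t_2)^2-R(t_1)^2|\leq\frac{16}{\sqrt{27\pi}}\sqrt{J|t_2-t_1|}.
\]
\end{corollary}

\subsection{Main steps of the proof}

Place $\bc$ at the origin. If the vorticity lies inside the circle
$|\bx|=\ell$, then the radial velocity on that circle is at most
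\begin{equation}\label{eq:U}
 U(t,\ell)=\frac1\pi\int\frac{\ell|\bx|^2}{\ell^4-|\bx|^4}\,
 \omega(t,\bx)\dd\bx;
\end{equation}
see Remark~\ref{rem:velocity}. The idea of the proof is that $U$ is
formally a subsolution of the inviscid Burgers equation:
\begin{equation}\label{eq:burgers}
 \partial_tU+U\partial_\ell U\leq0.
\end{equation}
Hence, if a circle expands at a constant speed $v$ and $U\leq v$ on it
initially, then $U\leq v$ on it forever, and the vorticity cannot cross
it.

The integrand in \eqref{eq:U} is singular, so it is not a test
function. We cut it off just inside the circle and continue it as an
affine function of $|\bx|^2$. The key fact,
Proposition~\ref{prop:burgers}, is that \eqref{eq:burgers} holds for
the truncated function with no error term. This function has bounded
Hessian, so the approximation that gives the classical conservation
laws also allows us to insert it in \eqref{eq:weak}.

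The closest earlier argument is that of \cite{CFW2026}. There one
proves that all moments are finite, factors the kernel attached to each
power $|\bx|^{4n+2}$, derives a convolution inequality for the moments,
and compares their generating polynomials with the solution of a system
of two ordinary differential equations. Here one test function replaces
this hierarchy, a sign argument replaces the factorization, and the
comparison function is a constant.

Several ingredients are borrowed. The function \eqref{eq:U} is, up to
normalization, the sum of the generating series of \cite{CFW2026}. Our
expanding circle is their comparison curve written in the variable
$\ell$, and so \eqref{eq:cone} below is equivalent to their
intermediate bound. Lemma~\ref{lem:kernel} extends their kernel
estimate beyond powers, as the truncation requires, and inequality
\eqref{eq:angle} also appears in their proof. The cancellation coming
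from the center of vorticity is that of \cite{ISG1999}. Following a
Stieltjes transform along the characteristics of Burgers' equation is a
standard method for Dyson's Brownian motion and free convolution
\cite{RogersShi1993,Biane1997}. Moving a barrier at a fixed rate so as
to keep a singular potential bounded is the method of Batson, Spielman,
and Srivastava \cite{BSS2012}. No result from these papers is assumed
below.

Section~\ref{sec:barrier} contains the estimate for the barrier
function. Theorem~\ref{thm:main} and Corollary~\ref{cor:holder} are
deduced from it in Section~\ref{sec:confinement}.

\section{Estimates for a barrier function}\label{sec:barrier}

From now on, $\omega$ is a solution as in Theorem~\ref{thm:main}.
After a translation, $\bc=\mathbf0$.

\subsection{Weak formulation and conservation laws}

We begin with a routine extension of \eqref{eq:weak}.

\begin{lemma}\label{lem:test}
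Let $\varphi\in C^1([0,T]\times\R^2)$. Suppose that
$|\partial_t\varphi|\leq C(1+|\bx|^2)$ and that $\nabla\varphi(t,\cdot)$
is Lipschitz, uniformly in $t$. Then, for $0\leq t\leq T$,
\begin{equation}\label{eq:test}
 \int\varphi(t)\omega(t)\dd\bx-\int\varphi(0)\omega_0\dd\bx
 =\int_0^t\left(\int\partial_t\varphi(\tau)\,\omega(\tau)\dd\bx
 +\cB(\varphi(\tau),\omega(\tau))\right)\dd\tau.
\end{equation}
In particular, for all $t\geq0$,
\begin{equation}\label{eq:conservation}
 \int\omega(t)\dd\bx=\Gamma,\qquad
 \int\bx\,\omega(t)\dd\bx=\mathbf0,\qquad
 \int|\bx|^2\omega(t)\dd\bx=J.
\end{equation}
\end{lemma}

\begin{proof}
By weak continuity, $\|\omega(t)\|_{L^1}$ is bounded on $[0,T]$. Let
$\chi\geq0$ be a smooth cutoff equal to $1$ near the origin. Let
$\varphi_k$ be obtained from $\chi(\bx/k)\varphi$ by mollifying in $\bx$
at scale $1/k$ with a nonnegative kernel. Then \eqref{eq:test} holds for
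$\varphi_k$. Indeed, apply \eqref{eq:weak} on $[\tau,t]$ to
$\partial_t\varphi_k(\tau)$, integrate over $\tau\in[0,t]$ using
Fubini's theorem, and add \eqref{eq:weak} for $\varphi_k(0)$.

Since $|\nabla\varphi|\leq C(1+|\bx|)$ and
$|\varphi|\leq C(1+|\bx|^2)$, we have, uniformly in $k$,
\[
 |D^2\varphi_k|\leq C,\qquad|\cH_{\varphi_k}|\leq C,\qquad
 |\varphi_k|+|\partial_t\varphi_k|\leq C(1+|\bx|^2).
\]
Moreover, $\varphi_k$, $\partial_t\varphi_k$, and $\cH_{\varphi_k}$
converge pointwise to $\varphi$, $\partial_t\varphi$, and
$\cH_\varphi$. Taking first $\varphi=|\bx|^2$, we see from Fatou's
lemma that $\int|\bx|^2\omega(t)\dd\bx$ is bounded on $[0,T]$.
Dominated convergence then gives \eqref{eq:test} in general. Finally,
$\cH_\varphi=0$ for $\varphi=1,x_1,x_2,|\bx|^2$, which yields
\eqref{eq:conservation}.
\end{proof}

\subsection{The interaction estimate}

The next lemma is a pointwise inequality in the plane.

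\begin{lemma}\label{lem:kernel}
Let $\bx\neq\by$ and $|\bx|\geq|\by|>0$. Suppose that the numbers
$a,b,Q$ satisfy
\[
 0\leq b\leq Q|\by|^4,\qquad 0\leq a-b\leq Q\bigl(|\bx|^4-|\by|^4\bigr).
\]
Then
\begin{equation}\label{eq:kernel}
 \cK:=\left(\frac{a-b}{|\bx-\by|^2}-\frac a{|\bx|^2}+\frac b{|\by|^2}\right)
 \bx^\perp\cdot\by
 \qquad\text{satisfies}\qquad|\cK|\leq2Q|\bx|^2|\by|^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $r=|\bx|$, $\rho=|\by|$, $d=|\bx-\by|$, and let $\theta$ be the
angle from $\bx$ to $\by$. Then $\cK=Br\rho\sin\theta$, where
\[
 B=(a-b)\left(\frac1{d^2}-\frac1{r^2}\right)
   +b\left(\frac1{\rho^2}-\frac1{r^2}\right).
\]
We must show that $|B\sin\theta|\leq2Qr\rho$.

If $d\geq r$, then
$0\leq r^{-2}-d^{-2}\leq r^{-2}-(r+\rho)^{-2}\leq2\rho r^{-3}$. So the
first term of $B$ lies in $[-2Qr\rho,0]$. The second lies in
$[0,Q\rho^2]$, and therefore $|B|\leq2Qr\rho$.

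If $d<r$, both terms are nonnegative. Replacing $a-b$ and $b$ by their
upper bounds gives
\[
 0\leq B\leq Q\left(\frac{r^4-\rho^4}{d^2}-r^2+\rho^2\right)
 =2Qr\rho\cos\theta\,\frac{r^2-\rho^2}{d^2}.
\]
The vector $(r^2-\rho^2,2r\rho)$ has length $r^2+\rho^2$. Hence, by the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:angle}
 (r^2-\rho^2)|\sin\theta|\leq r^2+\rho^2-2r\rho\cos\theta=d^2,
\end{equation}
and the claim follows.
\end{proof}

We now define the barrier. Fix $0<\varepsilon<1$ and, for $s\geq0$ and
$\ell>0$, set
\begin{equation}\label{eq:barrier}
 p(s)=\frac1{\max\{1-s^2,\varepsilon\}},\qquad
 f(s)=\int_0^s\bigl(2p(\xi)^2-p(\xi)\bigr)\dd\xi,\qquad
 \phi_\ell(\bx)=\frac1{\pi\ell}f\left(\frac{|\bx|^2}{\ell^2}\right).
\end{equation}
We have $(sp)'=2p^2-p$ where $1-s^2>\varepsilon$, and
$(sp)'=p\leq2p^2-p$ where $1-s^2<\varepsilon$. Thus
\begin{equation}\label{eq:f}
 f(s)\geq sp(s),\qquad\text{with equality if }1-s^2\geq\varepsilon.
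\end{equation}
The function $f'$ is positive, Lipschitz, and constant for $s\geq1$.
Hence $\nabla\phi_\ell$ is Lipschitz with constant
$C_\varepsilon\ell^{-3}$, and
\begin{equation}\label{eq:dl}
 0\leq-\partial_\ell\phi_\ell(\bx)
 =\frac1{\pi\ell^2}\,g\left(\frac{|\bx|^2}{\ell^2}\right)
 \leq\frac{C_\varepsilon|\bx|^2}{\ell^4},
 \qquad g(s):=f(s)+2sf'(s).
\end{equation}

\begin{proposition}\label{prop:burgers}
Let $w\geq0$ satisfy $(1+|\bx|^2)w\in L^1(\R^2)$ and
$\int\bx\,w\dd\bx=\mathbf0$. Then, for every $\ell>0$,
\begin{equation}\label{eq:product}
 \cB(\phi_\ell,w)\leq
 \left(\int\phi_\ell\,w\dd\bx\right)
 \left(-\int\partial_\ell\phi_\ell\,w\dd\bx\right).
\end{equation}
\end{proposition}

\begin{proof}
Each side equals $\ell^{-3}$ times the same expression with $\ell$
replaced by $1$ and $w$ by $\ell^2w(\ell\,\cdot)$. So we may take
$\ell=1$. Write $s=|\bx|^2$ and $\sigma=|\by|^2$, and define
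$\cK(\bx,\by)$ by \eqref{eq:kernel} with
\[
 a=f'(s)-1,\qquad b=f'(\sigma)-1.
\]
Since $\bx\cdot(\bx-\by)^\perp=\by\cdot(\bx-\by)^\perp=\bx^\perp\cdot\by$,
\[
 \cH_{\phi_1}(\bx,\by)
 =\frac1{2\pi^2}\,\frac{a-b}{|\bx-\by|^2}\,\bx^\perp\cdot\by.
\]
The quotients $a/s$ and $b/\sigma$ are bounded, because $f'(0)=1$. The
corresponding terms of $\cK$ are linear in $\by$ and in $\bx$,
respectively, so they integrate to zero against $w(\bx)w(\by)$.
Therefore
\begin{equation}\label{eq:BK}
 \cB(\phi_1,w)=\frac1{2\pi^2}\iint\cK(\bx,\by)w(\bx)w(\by)\dd\bx\dd\by.
\end{equation}

As $\cK$ is symmetric, it is enough to bound it for $s\geq\sigma>0$.
Abbreviate $p=p(s)$ and $q=p(\sigma)$, so that $p\geq q\geq1$, and put
\[
 Q=pq(2p+2q-1)=pq+qf'(s)+pf'(\sigma).
\]
By \eqref{eq:barrier}, $1/q-1/p\leq s^2-\sigma^2$ and
$1-1/q\leq\sigma^2$. Consequently,
\begin{align*}
 0&\leq a-b=(p-q)(2p+2q-1)\leq Q(s^2-\sigma^2),\\
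 0&\leq b=(q-1)(2q+1)\leq q(2q+1)\sigma^2\leq Q\sigma^2.
\end{align*}
Lemma~\ref{lem:kernel} applies. Since $sp\leq f(s)$ and
$\sigma q\leq f(\sigma)$ by \eqref{eq:f}, it gives
\[
 \cK\leq2s\sigma Q
 \leq2\bigl[f(s)f(\sigma)+sf'(s)f(\sigma)+\sigma f'(\sigma)f(s)\bigr]
 =g(s)f(\sigma)+f(s)g(\sigma).
\]
Inserting this in \eqref{eq:BK} and recalling \eqref{eq:dl}, we obtain
\eqref{eq:product}.
\end{proof}

\begin{remark}\label{rem:velocity}
Suppose that $|\bx|=\ell>R(t)$. By \eqref{eq:euler} and
\eqref{eq:conservation}, the radial velocity at $\bx$ is
$(2\pi\ell)^{-1}\int\cK\,\omega(t,\by)\dd\by$, with $a=1$ and $b=0$ in
\eqref{eq:kernel}. Lemma~\ref{lem:kernel} with
$Q=(\ell^4-|\by|^4)^{-1}$ bounds it by \eqref{eq:U}. This explains the
choice of barrier, but it is not needed for the proof.
\end{remark}

\section{Confinement of the vorticity support}\label{sec:confinement}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
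Fix $\ell_0>R_0$ and $0<\varepsilon<1-R_0^4/\ell_0^4$. Define
\[
 v=\frac{\ell_0J}{\pi(\ell_0^4-R_0^4)},\qquad
 \ell(t)=\ell_0+vt,\qquad
 \Phi(t)=\int\phi_{\ell(t)}\,\omega(t)\dd\bx.
\]
On the support of $\omega_0$, the equality case of \eqref{eq:f} applies,
so
\[
 \Phi(0)=\frac1\pi\int\frac{\ell_0|\bx|^2}{\ell_0^4-|\bx|^4}\,
 \omega_0\dd\bx\leq v.
\]
Let $D(t)=-\int(\partial_\ell\phi_\ell)|_{\ell=\ell(t)}\,\omega(t)\dd\bx$,
which is bounded by \eqref{eq:dl} and \eqref{eq:conservation}.
Lemma~\ref{lem:test}, applied to $\varphi(t)=\phi_{\ell(t)}$, shows that
$\Phi$ is locally absolutely continuous. Together with
Proposition~\ref{prop:burgers}, it gives
\[
 \Phi'=-vD+\cB(\phi_{\ell(t)},\omega(t))\leq(\Phi-v)D
 \qquad\text{for almost every }t.
\]
By Gr\"onwall's lemma, $\Phi(t)\leq v$ for all $t\geq0$. On the other
hand, \eqref{eq:f} shows that
$\phi_\ell(\bx)\geq1/(\pi\ell\varepsilon)$ when $|\bx|\geq\ell$. Hence
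\[
 \int_{|\bx|\geq\ell(t)}\omega(t)\dd\bx\leq\pi\ell(t)\,v\,\varepsilon.
\]
Neither $v$ nor $\ell(t)$ depends on $\varepsilon$. Letting
$\varepsilon\to0$, we conclude that
\begin{equation}\label{eq:cone}
 R(t)\leq\ell_0+\frac{\ell_0Jt}{\pi(\ell_0^4-R_0^4)},
 \qquad t\geq0,\quad\ell_0>R_0.
\end{equation}

Given $t>0$, put $h=\sqrt{Jt/(3\pi)}$ and choose $\ell_0^2=R_0^2+3h$.
Then $\ell_0^4-R_0^4\geq3h\ell_0^2$, so \eqref{eq:cone} yields
$R(t)\leq\ell_0+h/\ell_0$. Since $\ell_0^2\geq3h$,
\[
 R(t)^2\leq\ell_0^2+2h+\frac{h^2}{\ell_0^2}
 \leq R_0^2+\frac{16}3h
 =R_0^2+\frac{16}{\sqrt{27\pi}}\sqrt{Jt}.
\]
This is \eqref{eq:main}. The diameter of the support is at most $2R(t)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
Let $t_1<t_2$. For $0\leq\tau\leq t_2-t_1$, both
$\omega(t_1+\tau,x_1,x_2)$ and $\omega(t_2-\tau,x_1,-x_2)$ satisfy
\eqref{eq:weak}, because a reflection changes the sign of $\cB$. By
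Theorem~\ref{thm:main} and \eqref{eq:conservation}, their initial values
have compact support, center $\mathbf0$, and moment of inertia $J$. The
proof of \eqref{eq:main} at a given time uses the solution only up to
that time. We may therefore apply \eqref{eq:main} to both functions at
$\tau=t_2-t_1$, which bounds $R(t_2)^2-R(t_1)^2$ from above and from
below.
\end{proof}

\end{document}
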